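# Exact Asymptotics of Optimal Switching for a Class of Semilinear Parabolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hybrid control problems for semilinear parabolic equations in which the dynamics, the boundary condition, the cost and the control bounds alternate between two modes, at no more than $N$ freely chosen times. We prove that the global minimum satisfies $V_N=V_\infty+CN^{-\gamma}+o(N^{-\gamma})$ and we compute $C$ from the relaxed problem. The exponent is $2$ for switching in the interior, and $3/2$, $1$ or $1/2$ for switching on the boundary. When $C>0$, the optimal switching times have an explicit limit density and the optimal switching signal becomes locally periodic. We assume no second-order condition, and neither uniqueness nor regularity of the optimal relaxed control.

## 1 Introduction

We describe, for large $N$, the global solutions of the following hybrid optimal control problem:

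$$
\min_{\beta,u}\ \int_Q\Big(\ell_{\beta(t)}(t,x,y)+\tfrac12u^2\Big)+\int_\Sigma k_{\beta(t)}(t,x,y)+\int_\Omega\psi(x,y(T)),\tag{$\mathcal P_N$}
$$

where $\beta:(0,T)\to\{0,1\}$ has at most $N$ jumps, $u^-_{\beta(t)}(x)\le u(t,x)\le u^+_{\beta(t)}(x)$, and

$$
\begin{cases}
\dot y-\Delta y=f_{\beta(t)}(t,x,y)+b_{\beta(t)}(x)u&\text{in }Q=(0,T)\times\Omega,\\
\partial_{\mathbf n}y+c(x)y=g_{\beta(t)}(t,x,y)&\text{on }\Sigma=(0,T)\times\partial\Omega,\\
y(0)=y_0&\text{in }\Omega.
\end{cases}
$$

Court, Kunisch and Pfeiffer [10] derived first- and second-order optimality conditions for problems of this kind, with switching in the interior. Their conditions are local and, as they point out, the structure of the solution has to be known beforehand. Three global questions remain.

- How does the optimal value $V_N$ depend on $N$?
- Where are the optimal switching times?
- How many switchings are optimal if each one has a small price?

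We answer them asymptotically. Let $V_\infty$ be the value of the relaxed problem, in which $\beta$ is replaced by a function $\alpha$ with values in $[0,1]$. To each relaxed solution $\bar\alpha$ we attach an explicit function $\kappa(t)$, computed from its state and costate. We prove that

$$
\lim_{N\to\infty}N^\gamma(V_N-V_\infty)=\min_{\bar\alpha}\Big(\int_0^T\big(\kappa\,E_\gamma(\bar\alpha)\big)^{\frac1{1+\gamma}}dt\Big)^{1+\gamma},\qquad E_\gamma(a)=\sum_{j\ge1}\frac{\sin^2(\pi ja)}{(\pi j)^{2+\gamma}}.\tag{1}
$$

In particular $E_2(a)=a^2(1-a)^2/6$. The exponent depends on what is switched.

| What is switched | $\gamma$ |
|---|---|
| All the data | $1/2$ |
| A boundary flux, with a nonlinear boundary condition or a boundary cost | $1$ |
| A boundary flux, with a linear boundary condition and a distributed cost | $3/2$ |
| The reaction term, distributed cost, actuator and control bounds | $2$ |

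When the limit is positive, the optimal switching times are distributed proportionally to the integrand in (1). On the time scale $1/N$, the optimal signal is a periodic pulse train with duty cycle $\bar\alpha(t)$. If each switching costs $\varepsilon$, the optimal number of switchings is asymptotic to an explicit multiple of $\varepsilon^{-1/(1+\gamma)}$.

The approximation of relaxed controls by binary ones has been studied extensively. Sum-up rounding gives an error $O(1/N)$ for ordinary differential equations [20] and, under regularity hypotheses, for semilinear evolution equations [13]. Convergence under weaker hypotheses and further rates are proved in [17, 15]. Bounds on the number of switchings are treated in [21, 6], and total variation penalties in [7, 3]. These works provide upper estimates, relaxations and algorithms. To our knowledge, the limit (1) and the distribution of the switching times have not been identified before. Section 7 also shows that an estimate $O(1/N)$ is false for boundary switching, however the switching times are chosen.

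The closest results of the form (1) concern sampled controls with free amplitudes [2, 9]. In [9], the system is a bilinear ordinary differential equation, and the optimal control is smooth and interior, with a coercive Hessian. Here the optimal controls converge only weakly, the Hessian may be degenerate, and the set $\{0<\bar\alpha<1\}$ is merely measurable. For $\gamma=2$, $\kappa$ is the coefficient in Kelley's condition for singular arcs [14]; see [4] for parabolic equations. For $\gamma<2$ it is an analogue of fractional order.

The main difficulty is to bound the cost from below without a growth condition. We compare a binary control with a nearby relaxed control, obtained by penalization in the spirit of Ekeland's principle. An $L^1$ contraction argument, as in [5], shows that this control is strongly close to $\bar\alpha$ wherever $\kappa>0$. The excess cost is then bounded below by a one-dimensional nonlocal energy. Periodicity of the minimizers of such energies is known [18, 8, 12], and Young measures were used to describe locally periodic patterns in [1]. We prove directly the local version that we need. The upper estimate uses the classical matching of two moments on each cell; see [11].

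Section 2 contains the assumptions and the definition of $\kappa$. The cost is expanded in Section 3. Sections 4 and 5 give the upper and lower estimates. The main results, Theorems 14 and 15 and Corollary 16, are in Section 6, and examples follow in Section 7. The appendix contains a lemma on Nemytskii operators.

## 2 Setting

### 2.1 Formulation of the problem

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded domain with smooth boundary $\Gamma$.

**Assumption 1.** For $i=0,1$, the functions $f_i,g_i,\ell_i,k_i$ are smooth on $[0,T]\times\bar\Omega\times\mathbb R$, and $f_iy\le C(1+y^2)$, $g_iy\le C(1+y^2)$. The functions $\psi$ and $c\ge0$ are smooth. The functions $b_i$ and $u_i^-\le u_i^+$ are Lipschitz on $\bar\Omega$, and $y_0\in H^1(\Omega)\cap C(\bar\Omega)$.

Set $\mathcal V=H^1(\Omega)$ and $\mathfrak a(y,z)=\int_\Omega\nabla y\cdot\nabla z+\int_\Gamma cyz$. Let $A\ge1$ be the self-adjoint operator in $L^2(\Omega)$ associated with $\mathfrak a(y,z)+\int_\Omega yz$.

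Let $\mathcal A=L^\infty(0,T;[0,1])$, and let $\mathcal B_N\subset\mathcal A$ consist of the binary functions with at most $N$ jumps. Let $\mathcal U$ be the set of pairs $u=(u_0,u_1)\in L^\infty(Q)^2$ with $u_i^-\le u_i\le u_i^+$. Given $(\alpha,u)\in\mathcal A\times\mathcal U$, write $\alpha^0=1-\alpha$ and $\alpha^1=\alpha$. The *state* $y$ and the cost are defined by

$$
\dot y-\Delta y=\sum_i\alpha^i(f_i+b_iu_i),\qquad \partial_{\mathbf n}y+cy=\sum_i\alpha^ig_i,\qquad y(0)=y_0,
$$

$$
\mathcal J(\alpha,u)=\sum_i\Big(\int_Q\alpha^i\big(\ell_i+\tfrac12u_i^2\big)+\int_\Sigma\alpha^ik_i\Big)+\int_\Omega\psi(x,y(T)).
$$

The states exist, are unique, and are uniformly bounded. The bound follows by comparison with $\pm e^{Mt}w(x)$, where $w\ge1+|y_0|$ is smooth, $\partial_{\mathbf n}w\ge2Cw$, and $M$ is large. We have

$$
V_N=\inf_{\mathcal B_N\times\mathcal U}\mathcal J,\qquad V_\infty=\inf_{\mathcal A\times\mathcal U}\mathcal J .
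$$

If $(\bar\alpha,\bar u)$ attains $V_\infty$ and has state $\bar y$, we call $(\bar\alpha,\bar y)$ a *relaxed solution*.

The interior and boundary Hamiltonians, and their differences, are

$$
H_i=\ell_i+pf_i+\min_{u_i^-\le u\le u_i^+}\big(\tfrac12u^2+pb_iu\big),\quad G_i=k_i+pg_i,\quad H=H_1-H_0,\quad G=G_1-G_0 .
$$

The minimum is attained at the projection $P_{[u_i^-,u_i^+]}(-b_ip)$. Thus $\partial_pH_i=f_i+b_iP_{[u_i^-,u_i^+]}(-b_ip)$, and we set $\partial_p^2H_i=-b_i^2\mathbf 1_{\{u_i^-<-b_ip<u_i^+\}}$. The costate equation, with an additional source $\sigma$, is

$$
-\dot p-\Delta p=\partial_y(H_0+\alpha H)+\sigma,\quad \partial_{\mathbf n}p+cp=\partial_y(G_0+\alpha G),\quad p(T)=\partial_y\psi(\cdot,y(T)).\tag{2}
$$

It is linear in $p$ and does not involve $u$. The *switching function* of $(y,p)$ is

$$
\varphi(t)=\int_\Omega H(t,x,y,p)+\int_\Gamma G(t,x,y,p).
$$

For a relaxed solution, $\bar p$ denotes the costate with $\sigma=0$, $\bar\varphi$ the switching function, and $S=\{t:0<\bar\alpha(t)<1\}$ the singular set. In the next assumption, $\kappa$ is evaluated along $(\bar y,\bar p)$.

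**Assumption 2.** One of the following cases holds.

**(a)** $\gamma=1/2$. There is no further condition, and
$$\kappa=\sqrt2\int_\Gamma\partial_yG\,\partial_pG.$$

**(b)** $\gamma=1$. The data $f_i,\ell_i,b_i,u_i^\pm$ do not depend on $i$, the difference $g:=g_1-g_0$ depends only on $x$, and $k_1-k_0$ does not depend on $y$. Moreover $\psi=0$ and $\partial_yk_0(T,\cdot,\cdot)=0$. Then
$$\kappa=\int_\Gamma\partial_y^2G_0\;g^2.$$

**(c)** $\gamma=3/2$. The data are as in (b), and $g_0,k_0$ do not depend on $y$. Then
$$\kappa=\frac1{\sqrt2}\int_\Gamma\partial_y^2H_0\;g^2.$$

**(d)** $\gamma=2$. We have $g_i=k_i=0$ and $y_0\in D(A)$, and $y\mapsto\partial_y\psi(\cdot,y)$ maps $D(A)\cap C(\bar\Omega)$ into $D(A)$. For every relaxed solution and $i=0,1$,
$$
\partial_yH=0\quad\text{a.e. on }\ Q_i:=\big\{(t,x):\ b_i\ne0,\ u_i^-<u_i^+,\ -b_i\bar p\in\{u_i^-,u_i^+\}\big\}.\tag{3}
$$
With $\mathcal D=(\partial_pH)\partial_y-(\partial_yH)\partial_p$ and $q=\partial_tH+\partial_yH\,\partial_pH_0-\partial_pH\,\partial_yH_0$,
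$$
\kappa=2\,\mathfrak a(\partial_yH,\partial_pH)-\int_\Omega\big(\mathcal Dq+(\mathcal D\partial_yH)\Delta\bar y-(\mathcal D\partial_pH)\Delta\bar p\big).
$$

Assumptions 1 and 2 are in force from now on.

**Remark 3.** Condition (3) is the only hypothesis on the relaxed solutions. It holds if there is no distributed control, or if the sets $Q_i$ are negligible. It also holds if $\partial_yH\equiv0$, as when only actuators, bounds and source terms are switched. In that case $\kappa=\int_\Omega\partial_y^2H_0\,(\partial_pH)^2$.

**Notation.** Functions on $(0,T)$ are extended by zero when an operator on $\mathbb R$ is applied to them. The product and norm of $L^2(\mathbb R)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We put $\langle\omega\rangle=(1+\omega^2)^{1/2}$ and $\Lambda=(1-\partial_t^2)^{1/2}$. For $X\in\{\Omega,\Gamma\}$, we write $\mathcal H^s(X)=H^s(0,T;L^2(X))$.

### 2.2 Linear estimates

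Consider $\dot z-\Delta z+z=F$, $\partial_{\mathbf n}z+cz=B$, $z(0)=z_0$. We use the following standard facts; see [16, 19].

- **(L1)** Let $B=0$. If $F\in L^2(Q)$ and $z_0\in\mathcal V$, then $z\in\mathcal H^1(\Omega)\cap L^2(0,T;D(A))$ and $z|_\Sigma\in\mathcal H^{3/4}(\Gamma)$. If $F\in L^2(0,T;\mathcal V)$ and $z_0\in D(A)$, then $Az\in L^2(0,T;\mathcal V)\cap C([0,T];L^2(\Omega))$. The corresponding solution maps are bounded.
- **(L2)** If $F,B$ stay bounded in $L^\infty$ and $z_0$ stays in a compact subset of $C(\bar\Omega)$, then $z$ stays in a compact subset of $C(\bar Q)$.
- **(L3)** $\|z(t)\|_{\mathcal V}\le C\|z_0\|_{\mathcal V}+Ct^{1/4}(\|F\|_\infty+\|B\|_\infty)$.

The last fact follows by duality from $\|A^se^{-tA}\|\le Ct^{-s}$ and the trace inequality $\|z\|_{L^2(\Gamma)}^2\le C\|z\|_{L^2(\Omega)}\|z\|_{\mathcal V}$.

For $\omega\in\mathbb R$ and $g\in L^2(\Gamma)$, let $Z_\omega g\in\mathcal V$ solve $(1+\mathrm i\omega-\Delta)z=0$, $\partial_{\mathbf n}z+cz=g$.

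**Lemma 4.** We have
$$
\langle\omega\rangle^{3/4}\|Z_\omega g\|_{L^2(\Omega)}+\langle\omega\rangle^{1/2}\|Z_\omega g\|_{L^2(\Gamma)}\le C\|g\|_{L^2(\Gamma)} .
$$
If $g$ is smooth and real and $m\in C(\bar\Omega)$, then, as $|\omega|\to\infty$,
$$
(1+\mathrm i\omega)^{1/2}Z_\omega g\to g\ \text{ in }L^2(\Gamma),\qquad \langle\omega\rangle^{3/2}\int_\Omega m|Z_\omega g|^2\to\frac1{\sqrt2}\int_\Gamma mg^2 .
$$

*Proof.* Let $|z|_\omega^2=\langle\omega\rangle\|z\|^2_{L^2(\Omega)}+\|\nabla z\|_{L^2(\Omega)}^2$. The trace inequality gives $\|z\|_{L^2(\Gamma)}\le C\langle\omega\rangle^{-1/4}|z|_\omega$. Testing the equation with the complex conjugate of $z$ gives $|z|_\omega^2\le C\|g\|_{L^2(\Gamma)}\|z\|_{L^2(\Gamma)}$. The estimate follows.

Let $\mu=(1+\mathrm i\omega)^{1/2}$ and $\mathrm d=\operatorname{dist}(\cdot,\Gamma)$. Extend $g$ smoothly, with support where $\mathrm d$ is smooth, and set $\tilde z=\mu^{-1}ge^{-\mu\mathrm d}$. Then $(\mu^2-\Delta)\tilde z=O(e^{-\mathrm d\operatorname{Re}\mu})$, which is $O(\langle\omega\rangle^{-1/4})$ in $L^2(\Omega)$. Also $\partial_{\mathbf n}\tilde z+c\tilde z=g+O(\langle\omega\rangle^{-1/2})$. The same energy estimate gives $|Z_\omega g-\tilde z|_\omega=O(\langle\omega\rangle^{-3/4})$. Both limits can therefore be computed with $\tilde z$, using $2\operatorname{Re}\mu\sim\sqrt2|\omega|^{1/2}$. ∎

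The Fourier multiplier $\mathcal Z$ with symbol $Z_\omega$ maps a boundary datum to the solution of the forward equation. The multiplier $\mathcal Z^-$ with symbol $Z_{-\omega}$ does the same for the backward equation. Thus (L1)–(L3) and Lemma 4 give the following property.

**(B)** The states, and the costates with $\sigma$ bounded in $L^\infty(Q)$, are relatively compact in $C(\bar Q)$. They are bounded in $\mathcal H^{3/4}(\Omega)$, and in $\mathcal V$ uniformly in $t$. Their traces are bounded in $\mathcal H^{1/2}(\Gamma)$.

### 2.3 Elimination of the distributed control

For a state $z$ and $\alpha\in\mathcal A$, define
$$
J_z(\alpha)=\min_{u\in\mathcal U}\ \mathcal J(\alpha,u)+\|y-z\|_{L^2(Q)}^4\ \ge V_\infty .
$$
The penalty compensates for the possible non-uniqueness of the optimal $u$. Choose a minimizer, with state $y$. Let $p$ solve (2) with $\sigma=4\|y-z\|^2_{L^2(Q)}(y-z)$, and let $\varphi_z[\alpha]$ be the switching function of $(y,p)$.

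**Lemma 5.**

(i) The values $V_N$, $V_\infty$ and $J_z(\alpha)$ are attained. Every minimizing sequence for $V_\infty$ has a subsequence along which $\alpha$ converges weakly, and $y$ uniformly, to a relaxed solution. The value $J_z(\alpha)$ is sequentially continuous for weak convergence of $\alpha$ and uniform convergence of $z$.

(ii) The pair $(y,p)$ satisfies $\dot y-\Delta y=\partial_p(H_0+\alpha H)$ and $\partial_{\mathbf n}y+cy=\partial_p(G_0+\alpha G)$. If $\alpha+v\in\mathcal A$, then
$$
\limsup_{s\downarrow0}\frac{J_z(\alpha+sv)-J_z(\alpha)}s\le\langle\varphi_z[\alpha],v\rangle,\qquad J_z(\alpha+v)-J_z(\alpha)=\int_0^1\langle\varphi_z[\alpha+sv],v\rangle\,ds.\tag{4}
$$

(iii) For a relaxed solution, $\varphi_{\bar y}[\bar\alpha]=\bar\varphi$, and $\bar\varphi\,(\alpha-\bar\alpha)\ge0$ a.e. for all $\alpha\in\mathcal A$. If $\alpha_n\rightharpoonup\bar\alpha$ and the states $z_n$ tend to $\bar y$ uniformly, then the pairs $(y_n,p_n)$ defining $\varphi_{z_n}[\alpha_n]$ tend to $(\bar y,\bar p)$ uniformly.

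*Proof.* (i) Any sequence $(\alpha_n,u_n)$ has a subsequence such that $\alpha_n\rightharpoonup\alpha$ and $\alpha_n^iu_{n,i}\rightharpoonup\alpha^iu_i$ for some $u\in\mathcal U$. By (B), the states converge uniformly to the state of $(\alpha,u)$. The cost is lower semicontinuous, because $(a,w)\mapsto w^2/a$ is convex. It converges if $u_n$ does not depend on $n$. Finally, $\mathcal B_N$ is compact in $L^1$. All assertions follow.

(ii) The first-order condition in $u$ gives $u_i=P_{[u_i^-,u_i^+]}(-b_ip)$ where $\alpha^i>0$. We redefine $u_i$ by this formula where $\alpha^i=0$, which changes neither the state nor the cost. For this fixed $u$, the derivative of the penalized cost with respect to $\alpha$ is $\varphi_z[\alpha]$. This proves the inequality in (4).

The derivatives with respect to $\alpha$ are bounded uniformly on $\mathcal A\times\mathcal U$, so $s\mapsto J_z(\alpha+sv)$ is Lipschitz. At its points of differentiability, the inequality applied in both directions identifies the derivative.

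(iii) We have $J_{z_n}(\alpha_n)\to J_{\bar y}(\bar\alpha)=V_\infty$. Since $\mathcal J\ge V_\infty$, the penalty tends to zero. Property (B) and uniqueness for (2) give the uniform convergence. For constant sequences this gives $\varphi_{\bar y}[\bar\alpha]=\bar\varphi$. The sign condition follows from (4). ∎

## 3 Expansion of the cost function

We fix a relaxed solution $(\bar\alpha,\bar y)$. The next proposition says that an oscillation of the control reaches the switching function through the operator $\Lambda^{-\gamma}\kappa$, up to a negligible remainder.

**Proposition 6.** We have $\kappa\in L^\infty(0,T)$, and all the functions $\varphi_z[\alpha]$ belong to $H^\gamma(0,T)$. If $\alpha_n\rightharpoonup\bar\alpha$ and the states $z_n$ tend to $\bar y$ uniformly, then
$$
\varphi_{z_n}[\alpha_n]-\bar\varphi-\Lambda^{-\gamma}\big(\kappa(\alpha_n-\bar\alpha)\big)\to0\quad\text{in }H^\gamma(0,T).
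$$

*Proof.* Put $a_n=\alpha_n-\bar\alpha$. The prefix $\delta$ denotes a difference along the sequence, as in $\delta y=y_n-\bar y$. Coefficients without index $n$ are evaluated along $(\bar y,\bar p)$. A *separated function* is a finite sum of products $\theta(t)m(x)$, with $\theta\in C_c^\infty(\mathbb R)$ and $m$ smooth.

The Fourier transform of $\theta a_n$ is bounded in $L^2$ and tends to zero locally uniformly. Hence:

**(R)** A Fourier multiplier whose symbol is locally bounded and $o(\langle\omega\rangle^{-s})$ maps $\theta a_n$ to a sequence tending to zero in $H^s(\mathbb R)$.

*Step 1: Case (a).* By (B), the switching functions belong to $H^{1/2}(0,T)$. The terms $\int_\Omega H(t,x,y_n,p_n)$ are bounded in $H^{3/4}(0,T)$ and converge uniformly, so they converge in $H^{1/2}(0,T)$. Lemma 17(i) of the appendix gives
$$
\delta\varphi=\int_\Gamma(\partial_yG\,\delta y+\partial_pG\,\delta p)+o(1)\quad\text{in }H^{1/2}(0,T).
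$$

The boundary data of $\delta y$ and $\delta p$ are $a_n\partial_pG$ and $a_n\partial_yG$, up to terms tending to zero uniformly. The contributions of the interior and terminal data are bounded in $\mathcal H^{3/4}(\Gamma)$ by (L1). They tend to zero uniformly by (L2), since these data tend weakly to zero. Therefore
$$
\delta y=\mathcal Z(a_n\partial_pG)+o(1),\qquad\delta p=\mathcal Z^-(a_n\partial_yG)+o(1)\quad\text{in }\mathcal H^{1/2}(\Gamma).
$$

Consider $\int_\Gamma\partial_yG\,\delta y$. We first approximate $\partial_yG$ uniformly by a separated function, using Lemma 17(ii). We then substitute the expansion of $\delta y$ and approximate $\partial_pG$ in the same way, using Lemma 4. The resulting errors in $H^{1/2}$ are arbitrarily small as $n\to\infty$.

We are left with terms $\theta\int_\Gamma m\,\mathcal Z(\tilde\theta a_n\tilde m)$. By Lemma 4 and (R), such a term equals
$$
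\Big(\int_\Gamma m\tilde m\Big)\,\theta\,(1+\partial_t)^{-1/2}(\tilde\theta a_n)+o(1).
$$
The commutator of $\theta$ and $(1+\partial_t)^{-1/2}$ has order $-3/2$, and $a_n\to0$ in $H^{-1}(\mathbb R)$. We can thus move $\theta$ inside. Treating $\delta p$ likewise, we obtain
$$
\delta\varphi=\big((1+\partial_t)^{-1/2}+(1-\partial_t)^{-1/2}\big)\Big(a_n\int_\Gamma\partial_yG\,\partial_pG\Big)+o(1).
$$
The symbol is $(\sqrt2+o(1))\langle\omega\rangle^{-1/2}$, and (R) concludes.

*Step 2: Cases (b) and (c).* Let $s=\gamma/2$. Let $X=\Gamma$ in case (b) and $X=\Omega$ in case (c). Up to a fixed smooth function, every switching function is of the form
$$
\int_\Gamma gp=\mathcal T_\Omega F^\Omega+\mathcal T_\Gamma F^\Gamma,\qquad F^\Omega=p+\partial_yH_0+\sigma,\qquad F^\Gamma=\partial_yG_0 .
$$
Here $F^\Omega$ and $F^\Gamma$ are evaluated along $(y,p)$ and extended by zero, and $\widehat{\mathcal T_YF}(\omega)=\int_Y\hat F(\omega)Z_{-\omega}g$ for $Y\in\{\Omega,\Gamma\}$. These operators use only future values of $F$. By Lemma 4, $\mathcal T_\Omega$ gains $3/4$ of a derivative and $\mathcal T_\Gamma$ gains $1/2$.

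In case (c), $F^\Gamma=0$. In case (b), $\delta F^\Omega\to0$ in $\mathcal H^{1/4}(\Omega)$, on which extension by zero is bounded, so $\mathcal T_\Omega\delta F^\Omega\to0$ in $H^1$. In both cases only $F=F^X$ remains.

Let $\xi_n=\mathcal Z(a_ng)$. This sequence tends to zero in $L^2(\mathbb R;L^2(\Omega))$ and in $L^2(\mathbb R;L^2(\Gamma))$. All the other data of $\delta y$ and $\delta p$ tend to zero uniformly, so $\delta y-\xi_n\to0$ and $\delta p\to0$ in $\mathcal H^s(X)$.

Let $K=\partial_y^2G_0$ in case (b) and $K=\partial_y^2H_0$ in case (c). Choose a separated function $K_\varepsilon$ with $|K-K_\varepsilon|\le\varepsilon$ on $[0,T]\times\bar X$. In case (b), $K(T)=0$, and we take $K_\varepsilon$ supported in $\{t<T\}$. Lemma 17 gives
$$
\limsup_n\|\delta F-K_\varepsilon\xi_n\|_{\mathcal H^s(X)}\le C\varepsilon .
$$
We claim that $e_n=\mathbf 1_{(0,T)}(\delta F-\delta F(T))-K_\varepsilon\xi_n$ satisfies the same bound in $H^s(0,\infty;L^2(X))$.

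- In case (b), $\delta F(T)=0$ and $e_n=0$ for $t>T$. By (L3), $\|\delta F(t)\|_{L^2(\Gamma)}\le C(T-t)^{1/4}$. Dominated convergence gives $\int_0^T\|e_n\|^2_{L^2(\Gamma)}(T-t)^{-1}dt\to0$. This integral controls the extension by zero in $H^{1/2}$.
- In case (c), $e_n$ is continuous at $T$ and $s\in(1/2,1)$, so the two sides of $T$ can be estimated separately. For $t>T$ we have $\xi_n(t)=e^{-(t-T)A}\xi_n(T)$, which is bounded in $H^1(T,\infty;L^2(\Omega))$ by (L3). It therefore tends to zero in $H^{3/4}(T,\infty;L^2(\Omega))$.

The claim follows. Extending $e_n$ evenly to $t<0$, we get $\limsup\|\mathcal T_Xe_n\|_{H^\gamma(0,T)}\le C\varepsilon$.

In case (c) we must also consider
$$
\mathcal T_\Omega\big(\mathbf 1_{(0,T)}\delta F(T)\big)(t)=\int_0^{T-t}\!\!\int_\Gamma g\,e^{-\tau A}\delta F(T)\,d\tau .
$$
The sequence $\delta F(T)$ is bounded in $\mathcal V$ and tends to zero uniformly. By (L1), this term is bounded in $H^{7/4}(0,T)$, and it tends to zero in $H^{3/2}(0,T)$. The same splittings, applied to $F^\Omega$ and $F^\Gamma$ themselves, show that the switching functions belong to $H^\gamma(0,T)$.

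It remains to compute $\mathcal T_X(\theta m\xi_n)$. The difference $\theta\xi_n-\mathcal Z(\theta a_ng)=(\partial_t+A)^{-1}(\dot\theta\xi_n)$ tends to zero in $H^s(\mathbb R;L^2(X))$, by maximal regularity. The map $a\mapsto\mathcal T_X(m\mathcal Z(ag))$ is the multiplier with symbol
$$
\int_Xm|Z_\omega g|^2=\Big(c_X\int_\Gamma mg^2+o(1)\Big)\langle\omega\rangle^{-\gamma},\qquad c_\Gamma=1,\quad c_\Omega=2^{-1/2}.
$$
By (R), $\mathcal T_X(K_\varepsilon\xi_n)=\Lambda^{-\gamma}\big(a_nc_X\int_\Gamma K_\varepsilon g^2\big)+o(1)$ in $H^\gamma$. Letting $\varepsilon\to0$ concludes.

*Step 3: Case (d).* By (L1) and interpolation, $y_n$ and $p_n$ converge in $L^2(0,T;\mathcal V)$. Let $w$ be one of the functions $\partial_tH_i,\partial_yH_i,\partial_pH_i$. Denote its values along $(y_n,p_n)$ and $(\bar y,\bar p)$ by $w_n$ and $\bar w$. Then $w_n$ is bounded in $L^\infty(0,T;\mathcal V)$. It converges to $\bar w$ uniformly and in $L^2(0,T;\mathcal V)$, since truncation is continuous in $H^1$.

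Thus $(\partial_t+A)\delta y=a_n\partial_pH+o(1)$ in $L^2(0,T;\mathcal V)$. Approximate $\partial_pH$ in this space by its projections on finitely many eigenfunctions of $A$. Since $|a_n|\le1$ and $a_n\rightharpoonup0$, (L1) gives
$$
\Delta y_n\to\Delta\bar y\quad\text{in }L^2(0,T;\mathcal V)\cap C([0,T];L^2(\Omega)).
$$
In particular $y_n(T)$ converges in $H^2\cap L^\infty\subset W^{1,4}$, so $p_n(T)$ converges in $D(A)$. The same argument then applies to $\Delta p_n$. Consequently
$$
\delta\dot y=a_n\partial_pH+o(1),\qquad\delta\dot p=-a_n\partial_yH+o(1)\quad\text{in }L^2(0,T;\mathcal V).\tag{5}
$$

The chain rule now yields
$$
\dot w_n=\dot{\bar w}+a_n\mathcal Dw+o(1)\quad\text{in }L^2(Q).\tag{6}
$$
Indeed, its coefficients are bounded and converge pointwise, except possibly $\partial_p^2H_i$ on $Q_i$. On $Q_i$ we have $\dot{\bar p}=0$ a.e., so $\dot p_n\to0$ in $L^2(Q_i)$ by (3) and (5).

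When a switching function is differentiated along its pair $(y,p)$, the terms containing $\alpha$ cancel:
$$
\dot\varphi=\int_\Omega\big(q+\partial_yH\,\Delta y-\partial_pH\,(\Delta p+\sigma)\big).
$$
The regularity given by (L1) allows a second differentiation:
$$
\ddot\varphi=\int_\Omega\Big(\tfrac d{dt}(q-\sigma\partial_pH)+\big(\tfrac d{dt}\partial_yH\big)\Delta y-\big(\tfrac d{dt}\partial_pH\big)\Delta p\Big)-\mathfrak a(\partial_yH,\dot y)+\mathfrak a(\partial_pH,\dot p).
$$
Hence $\varphi\in H^2(0,T)$. The same bounds give $\kappa\in L^\infty$. We have $\sigma_n\to0$ in $L^\infty(Q)\cap\mathcal H^1(\Omega)$. Inserting (5) and (6) and using dominated convergence, we find $\delta\ddot\varphi=-\kappa a_n+o(1)$ in $L^2(0,T)$. Since $\delta\varphi$ and $\Lambda^{-2}(\kappa a_n)$ tend to zero in $L^2$, this is the assertion. ∎

**Corollary 7.** Let $\alpha_n$ and $\alpha_n+v_n$ belong to $\mathcal A$ and converge weakly to $\bar\alpha$. Let the states $z_n$ tend to $\bar y$ uniformly. Then
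$$
J_{z_n}(\alpha_n+v_n)-J_{z_n}(\alpha_n)=\langle\varphi_{z_n}[\alpha_n],v_n\rangle+\tfrac12\langle\kappa v_n,\Lambda^{-\gamma}v_n\rangle+o(1)\|\Lambda^{-\gamma}v_n\| .
$$

*Proof.* Proposition 6 applies to $\alpha_n+s_nv_n$ for every sequence $s_n\in[0,1]$. Hence $\varphi_{z_n}[\alpha_n+sv_n]-\varphi_{z_n}[\alpha_n]-s\Lambda^{-\gamma}(\kappa v_n)$ tends to zero in $H^\gamma(0,T)$, uniformly in $s$. Insert this into (4), and use $|\langle r,v_n\rangle|\le C\|r\|_{H^\gamma(0,T)}\|\Lambda^{-\gamma}v_n\|$. ∎

The quadratic term can be localized as follows.

**Lemma 8.** Let $v_N$ be bounded in $L^\infty(0,T)$, with $U_N=N^\gamma\Lambda^{-\gamma}v_N$ bounded in $L^2(\mathbb R)$. For $\eta\in C_c^\infty(0,T)$,
$$
\langle\eta^2v_N,U_N\rangle=N^\gamma\|\Lambda^{-\gamma/2}(\eta v_N)\|^2+o(1).
$$

*Proof.* The difference is $\langle\eta v_N,(\eta-\Lambda^{-\gamma}\eta\Lambda^\gamma)U_N\rangle$. The operator in parentheses has order $-1$, so the second factor is bounded in $H^1(\mathbb R)$. Since $v_N\rightharpoonup0$, the first tends to zero in $H^{-1}(\mathbb R)$. ∎

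## 4 Upper estimate

Let $\rho$ be a positive step function with $\int_0^T\rho=1$. Divide each step $I$ into $\lfloor\frac N2\int_I\rho\rfloor$ equal cells. Their length $h$ satisfies $Nh\to2/\rho$.

For $\alpha\in\mathcal A$, define $\Pi_N\alpha$ on each cell as the indicator function of the interval with the same mass and barycentre as $\alpha$. This interval lies in the cell because $0\le\alpha\le1$. Thus $\Pi_N\alpha\in\mathcal B_N$.

**Proposition 9.** For every relaxed solution,
$$
\limsup_{N\to\infty}N^\gamma(V_N-V_\infty)\le\lim_{N\to\infty}N^\gamma\big(J_{\bar y}(\Pi_N\bar\alpha)-V_\infty\big)=\int_0^T\kappa E_\gamma(\bar\alpha)\rho^{-\gamma}dt .
$$

*Proof. Step 1: Two estimates.* Suppose that $v$ is orthogonal to the affine functions on each cell. Then $v=\ddot W$, where $W$ and $\dot W$ vanish at the nodes and outside $(0,T)$. On each cell, $|W|\le h\int_{\rm cell}|v|$. Hence $\|\Lambda^{-2}v\|\le\|W\|\le CN^{-2}\|v\|$, and by interpolation
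$$
\|\Lambda^{-\gamma}v\|\le CN^{-\gamma}\|v\|.\tag{7}
$$

We also have
$$
\|\Pi_N\alpha-\Pi_N\alpha'\|_{L^1}\le5\sqrt T\,\|\alpha-\alpha'\|_{L^1}^{1/2}.\tag{8}
$$
To see this, take the cell $(0,1)$ and let $e=\|\alpha-\alpha'\|_{L^1(0,1)}\le1$. The masses differ by at most $e$, and so do the first moments. If one mass is at most $\sqrt e$, the two indicator functions are within $3\sqrt e$ in $L^1$. Otherwise the barycentres are within $2\sqrt e$, and the indicator functions are within $5\sqrt e$. Rescaling and the Cauchy–Schwarz inequality give (8).

Set $v_N=\Pi_N\bar\alpha-\bar\alpha$. By (7) and Corollary 7,
$$
V_N-V_\infty\le J_{\bar y}(\Pi_N\bar\alpha)-V_\infty=\langle\bar\varphi,v_N\rangle+\tfrac12\langle\kappa v_N,\Lambda^{-\gamma}v_N\rangle+o(N^{-\gamma}).
$$

*Step 2: The linear term is $o(N^{-\gamma})$.* The functionals $N^\gamma\langle\cdot,v_N\rangle$ are uniformly bounded on $H^\gamma(0,T)$. If $\gamma<2$, they are $O(N^{\gamma-2})$ on each smooth function, and we conclude by density.

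If $\gamma=2$, write $\langle\bar\varphi,v_N\rangle=\int_0^T\ddot{\bar\varphi}\,W_N$. We have $N^2|W_N|\le C\min(m_N,1-m_N)$, where $m_N$ is the cell average of $\bar\alpha$. This bound tends to zero a.e. outside $S$. On $S$, $\bar\varphi=0$ by Lemma 5(iii), so $\ddot{\bar\varphi}=0$ a.e. there. Dominated convergence concludes.

*Step 3: The quadratic term.* We show that for every $\alpha\in\mathcal A$, with $v=\Pi_N\alpha-\alpha$,
$$
N^\gamma\langle\kappa v,\Lambda^{-\gamma}v\rangle\to2\int_0^T\kappa E_\gamma(\alpha)\rho^{-\gamma}.
$$
By (7) and (8), the left side is continuous in $\alpha\in L^1$, uniformly in $N$. We may thus assume that $\alpha$ is a step function. Next, $N^\gamma v\Lambda^{-\gamma}v$ is bounded in $L^2$. By linearity and density we may replace $\kappa$ by $\eta^2$, where $\eta\in C_c^\infty(I)$ and $I$ is an open interval on which $\alpha=a$ and $\rho$ are constant.

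For large $N$, $\eta v=\eta\,w((\cdot-t_0)/h)$. Here $w$ is $1$-periodic with mean zero, and $|\hat w_j|=|\sin\pi ja|/(\pi|j|)$. We have
$$
h^{-\gamma}\big\|\Lambda^{-\gamma/2}\big(\eta\,w((\cdot-t_0)/h)\big)\big\|^2\to\|\eta\|^2\sum_{j\ne0}\frac{|\hat w_j|^2}{|2\pi j|^\gamma}.
$$
For a trigonometric polynomial $w$ with mean zero, this follows from the rapid decay of $\hat\eta$. It extends to our $w$ because the left side is at most $C_\eta\|w\|^2_{L^2(0,1)}$, by integration by parts for $\gamma=2$ and by interpolation for $\gamma<2$. The sum equals $2^{1-\gamma}E_\gamma(a)$. Lemma 8 and $Nh\to2/\rho$ finish the proof. ∎

**Corollary 10.** Every relaxed solution satisfies $\kappa\ge0$ a.e. on $S$. Moreover,
$$
\limsup_{N\to\infty}N^\gamma(V_N-V_\infty)\le\mathcal I(\bar\alpha,\bar y)^{1+\gamma},\qquad\text{where}\quad\mathcal I(\bar\alpha,\bar y)=\int_0^T\big(\kappa E_\gamma(\bar\alpha)\big)^{\frac1{1+\gamma}}dt .
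$$

*Proof.* Since $V_N\ge V_\infty$, the integral in Proposition 9 is nonnegative for every $\rho$. Hence $\kappa E_\gamma(\bar\alpha)\ge0$ a.e., and $E_\gamma>0$ on $(0,1)$. Now let $\rho$ approximate a multiple of $(\kappa E_\gamma(\bar\alpha)+\varepsilon)^{1/(1+\gamma)}$, and let $\varepsilon\to0$. ∎

## 5 Lower estimate

### 5.1 Energy of a switching signal

Let $N$ run through a sequence tending to infinity, and let $\beta_N\in\mathcal B_N$ converge weakly to $\bar\alpha$. A *phase* is a maximal interval on which $\beta_N$ is constant. Let $l_N(t)$ be the length of the phase containing $t$, and set
$$
r_N=\frac1{Nl_N},\qquad\mu_N=\frac1N\sum_{\tau\text{ jump of }\beta_N}\delta_\tau .
$$
Passing to a subsequence, we assume that $\mu_N\rightharpoonup\mu$ on $[0,T]$, and that $(\beta_N,r_N)$ generates a Young measure $(\nu_t)$ on the compact set $\{0,1\}\times[0,\infty]$. In this section $\rho$ is the density of the absolutely continuous part of $\mu$, so $\int_0^T\rho\le1$.

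Each phase contributes $1/N$ to $\int r_N$, and the two modes alternate. Hence $\int_{I\cap\{\beta_N=i\}}r_N\le\frac12\mu_N(I)+\frac1N$ for every interval $I$. Passing to the limit and differentiating, we find that for a.e. $t$ the triple $(\nu,a,\rho)=(\nu_t,\bar\alpha(t),\rho(t))$ satisfies
$$
\nu(\{\beta=1\})=a,\qquad\int_{\{\beta=i\}}r\,d\nu\le\frac\rho2\quad(i=0,1).\tag{9}
$$

Let $\Theta(r)=2r\tanh\frac1{2r}$, with $\Theta(0)=0$ and $\Theta(\infty)=1$. This function is strictly increasing and strictly concave on $[0,\infty)$. For $\lambda>0$, define
$$
F_\lambda(\nu)=\lambda^{-2}\Big(a(1-a)-\min_{0\le\theta\le1}\int(\beta-\theta)^2\Theta(r/\lambda)\,d\nu\Big).
$$
The choice $\theta=a$ gives
$$
F_\lambda(\nu)\ge\lambda^{-2}\int(\beta-a)^2\big(1-\Theta(r/\lambda)\big)d\nu\ge0.\tag{10}
$$
Let $M_\lambda=(1-\lambda^{-2}\partial_t^2)^{-1}$, which is convolution with $\frac\lambda2e^{-\lambda|t|}$.

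**Lemma 11.** For $\lambda>0$ and $0\le k\in L^\infty(0,T)$,
$$
\liminf_N\ \lambda^{-2}\big\langle k(\beta_N-\bar\alpha),M_{\lambda N}(\beta_N-\bar\alpha)\big\rangle\ge\int_0^Tk\,F_\lambda(\nu_t)\,dt .
$$

*Proof.* Write $M=M_{\lambda N}$, and let $\varpi$ be the weak limit of $\beta_N(1-M\beta_N)$ along a subsequence. Since $M$ is self-adjoint and tends strongly to the identity, $(\beta_N-\bar\alpha)M(\beta_N-\bar\alpha)\rightharpoonup\bar\alpha(1-\bar\alpha)-\varpi$. It suffices to bound $\varpi$ from above.

Let $I\subset(0,T)$ be an interval and $b=\mathbf 1_I\beta_N$. As the kernel is positive and $b^2=b$,
$$
\int_I\beta_N(1-M\beta_N)\le\int_{\mathbb R}b(1-Mb)=\min_{w\in H^1(\mathbb R)}\int_{\mathbb R}\big((w-b)^2+(\lambda N)^{-2}\dot w^2\big).\tag{11}
$$
Fix $\theta\in[0,1]$. On each phase, let $w$ solve $w-(\lambda N)^{-2}\ddot w=\beta_N$ with the value $\theta$ at both ends. A phase of length $l$ then has energy
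$$
(\beta_N-\theta)^2\frac2{\lambda N}\tanh\frac{\lambda Nl}2=l\,(\beta_N-\theta)^2\Theta(r_N/\lambda).
$$
Use this function on $I$, and continue it outside $I$ by exponentials decaying at rate $\lambda N$. The two tails and the incomplete phases contribute $O(1/N)$. Thus
$$
\int_I\varpi\le\int_I\int(\beta-\theta)^2\Theta(r/\lambda)\,d\nu_t\,dt .
$$
Since $I$ is arbitrary, the same inequality holds between the integrands, for a.e. $t$ and all rational $\theta$. ∎

For $\gamma<2$, let $dm(\lambda)=\frac2\pi\sin(\frac{\pi\gamma}2)\lambda^{1-\gamma}d\lambda$, so that
$$
|\xi|^{-\gamma}=\int_0^\infty\frac{dm(\lambda)}{\lambda^2+\xi^2}.\tag{12}
$$
Define
$$
F(\nu)=\int_0^\infty F_\lambda(\nu)\,dm(\lambda)\quad\text{if }\gamma<2,\qquad F(\nu)=\int\frac{(\beta-a)^2}{12r^2}\,d\nu\quad\text{if }\gamma=2 .
$$
For $\gamma=2$, (10) and Fatou's lemma give $F(\nu)\le\liminf_{\lambda\to0}F_\lambda(\nu)$.

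**Lemma 12.** Let $0<a<1$, and let the probability measure $\nu$ satisfy (9). If $\rho=0$, then $F(\nu)=\infty$. If $\rho>0$, then $F(\nu)\ge2E_\gamma(a)\rho^{-\gamma}$, with equality only for
$$
\nu_{a,\rho}=a\,\delta_{(1,\frac\rho{2a})}+(1-a)\,\delta_{(0,\frac\rho{2(1-a)})}.
$$

*Proof.* If $\rho=0$, then $r=0$ $\nu$-a.e., and $F(\nu)=\infty$ by inspection. Let $\rho>0$. For $\gamma=2$, apply Jensen's inequality to the strictly convex, decreasing function $r^{-2}$ on each set $\{\beta=i\}$. The minimum value is $a^2(1-a)^2/(3\rho^2)=2E_2(a)\rho^{-2}$.

For $\gamma<2$, let $X_i=\int_{\{\beta=i\}}\Theta(r/\lambda)d\nu$. The minimum in the definition of $F_\lambda$ is $(X_0^{-1}+X_1^{-1})^{-1}$. By Jensen's inequality, $\nu_{a,\rho}$ is the only measure satisfying (9) that maximizes both $X_0$ and $X_1$. It is therefore the unique minimizer of every $F_\lambda$.

To compute the minimum value, let $b$ be the periodic signal that is alternately $1$ for a time $2a/\rho$ and $0$ for a time $2(1-a)/\rho$. Among functions of the same period, $M_\lambda b$ minimizes the mean of the energy in (11), with $N=1$. It is symmetric about the midpoint of each phase, so it takes the same value at all jumps. It is thus one of the test functions of the preceding proof. Consequently $F_\lambda(\nu_{a,\rho})$ is the mean of $\lambda^{-2}(b-a)M_\lambda(b-a)$, that is,
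$$
F_\lambda(\nu_{a,\rho})=\sum_{j\ne0}\frac{\sin^2\pi ja}{(\pi j)^2}\,\frac1{\lambda^2+(\pi j\rho)^2}.
$$
By (12), $F(\nu_{a,\rho})=2E_\gamma(a)\rho^{-\gamma}$. ∎

### 5.2 Comparison with a relaxed control

**Proposition 13.** In the setting of Section 5.1, let $u_N\in\mathcal U$. Assume that the states $y_N$ of $(\beta_N,u_N)$ converge uniformly to $\bar y$, and that $(\bar\alpha,\bar y)$ is a relaxed solution. Then, with the convention $0\cdot\infty=0$,
$$
\liminf_NN^\gamma\big(\mathcal J(\beta_N,u_N)-V_\infty\big)\ge\frac12\int_S\kappa\,F(\nu_t)\,dt .
$$

*Proof.* Let $\varepsilon_N=\mathcal J(\beta_N,u_N)-V_\infty$. We may assume that $N^\gamma\varepsilon_N\le C_0$. Put $\kappa_S=\kappa\mathbf 1_S$, which is nonnegative by Corollary 10. Note that $J_{y_N}(\beta_N)\le V_\infty+\varepsilon_N$.

*Step 1: The comparison control.* Fix $L\ge1$. The constants below do not depend on $L$. Let $\alpha_N$ minimize
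$$
J_{y_N}(\alpha)+\frac{N^\gamma}{2L}\|\Lambda^{-\gamma}(\beta_N-\alpha)\|^2
$$
over $\mathcal A$. Set $v_N=\beta_N-\alpha_N$ and $U_N=N^\gamma\Lambda^{-\gamma}v_N$. Comparison with $\alpha=\beta_N$, together with $J_{y_N}\ge V_\infty$, gives $\|U_N\|^2\le2C_0L$.

In particular $\alpha_N\rightharpoonup\bar\alpha$. Outside $S$, both $\alpha_N$ and $\beta_N$ converge strongly in $L^2$, since their weak limit takes only the values $0$ and $1$ there. By (4), for all $\alpha\in\mathcal A$,
$$
\big(\varphi_{y_N}[\alpha_N]-L^{-1}\Lambda^{-\gamma}U_N\big)(\alpha-\alpha_N)\ge0\quad\text{a.e. in }(0,T).\tag{13}
$$
The choice $\alpha=\beta_N$ shows that $\langle\varphi_{y_N}[\alpha_N],v_N\rangle\ge0$. Corollary 7 now gives
$$
N^\gamma\varepsilon_N\ge N^\gamma\big(J_{y_N}(\beta_N)-J_{y_N}(\alpha_N)\big)\ge\tfrac12\langle\kappa_Sv_N,U_N\rangle+o(1).\tag{14}
$$

*Step 2: A strong estimate of $a_N=\alpha_N-\bar\alpha$.* By Proposition 6, the function $\varphi_{y_N}[\alpha_N]-L^{-1}\Lambda^{-\gamma}U_N-\bar\varphi$ has an extension $\zeta_N\in H^\gamma(\mathbb R)$ such that
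$$
\Lambda^\gamma\zeta_N=\kappa a_N+e_N,\qquad\limsup_N\|e_N\|\le CL^{-1/2}.
$$
Since $\Lambda^{-\gamma}(\kappa a_N)\to0$ in $L^2$, we also have $\limsup\|\zeta_N\|\le CL^{-1/2}$.

By (13) with $\alpha=\bar\alpha$ and Lemma 5(iii), $\zeta_Na_N\le0$ a.e. Define $s_N=-\operatorname{sign}a_N$ where $a_N\ne0$, and $s_N=\operatorname{sign}\zeta_N$ elsewhere. Then $|s_N|\le1$, $s_N\zeta_N=|\zeta_N|$ and $s_Na_N=-|a_N|$.

Because $\gamma\le2$, the semigroup $\mathsf P_\tau=e^{-\tau\Lambda^\gamma}$ is an average of the operators $e^{-s\Lambda^2}$, by subordination. It therefore preserves positivity. Fix $0\le\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,T]$. Then
$$
\langle\chi s_N,\zeta_N-\mathsf P_\tau\zeta_N\rangle\ge\langle\chi,|\zeta_N|-\mathsf P_\tau|\zeta_N|\rangle=\langle\chi-\mathsf P_\tau\chi,|\zeta_N|\rangle .
$$
Dividing by $\tau$ and letting $\tau\to0$ gives $\langle\chi s_N,\Lambda^\gamma\zeta_N\rangle\ge\langle\Lambda^\gamma\chi,|\zeta_N|\rangle$. Hence $\int_0^T\kappa|a_N|\le C(\|e_N\|+\|\zeta_N\|)$. Since $|a_N|\le1$, and $a_N\to0$ strongly outside $S$,
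$$
\limsup_N\|\sqrt{\kappa_S}\,a_N\|\le CL^{-1/4}.\tag{15}
$$

*Step 3: Conclusion.* Fix $\epsilon\in(0,1)$. Let $m_\epsilon$ be the restriction of $m$ to $[\epsilon,1/\epsilon]$ if $\gamma<2$, and the unit mass at $\epsilon$ if $\gamma=2$. Define
$$
R_N=\int\lambda^{-2}M_{\lambda N}\,dm_\epsilon(\lambda).
$$
Its symbol is $\int(\lambda^2+\omega^2/N^2)^{-1}dm_\epsilon$, which is bounded by a constant $C_\epsilon$. It is also at most $(1+\epsilon^{-2}N^{-2})N^\gamma\langle\omega\rangle^{-\gamma}$. This is immediate for $\gamma=2$, and follows from (12) with $\xi=\langle\omega\rangle/N$ for $\gamma<2$.

By Lemma 8, for $\eta\in C_c^\infty(0,T)$,
$$
\langle\eta^2v_N,U_N\rangle\ge\langle\eta v_N,R_N(\eta v_N)\rangle+o(1).
$$
Both sides are continuous in $\eta\in L^4$, uniformly in $N$, so we may take $\eta=\sqrt{\kappa_S}$. By (15), replacing $v_N$ by $\beta_N-\bar\alpha$ on the right causes an error of at most $C_\epsilon L^{-1/4}+o(1)$.

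The kernel of $R_N$ is a fixed integrable function rescaled by $N$. Continuity of translations of $\eta$ in $L^2$ therefore gives $\|(R_N\eta-\eta R_N)(\beta_N-\bar\alpha)\|\to0$. Combining this with (14), Lemma 11 and Fatou's lemma, we obtain
$$
\liminf_NN^\gamma\varepsilon_N\ge\frac12\int_0^T\kappa_S\int F_\lambda(\nu_t)\,dm_\epsilon(\lambda)\,dt-C_\epsilon L^{-1/4}.
$$
Let $L\to\infty$, and then $\epsilon\to0$. ∎

## 6 Asymptotics of the value and of the switching times

Let $\mathcal I_*$ be the infimum of $\mathcal I(\bar\alpha,\bar y)=\int_0^T(\kappa E_\gamma(\bar\alpha))^{1/(1+\gamma)}dt$ over all relaxed solutions.

**Theorem 14.** Under Assumptions 1 and 2, the infimum $\mathcal I_*$ is attained, and
$$
V_N=V_\infty+\mathcal I_*^{1+\gamma}N^{-\gamma}+o(N^{-\gamma}).
$$

*Proof.* Let $(\beta_N,u_N)\in\mathcal B_N\times\mathcal U$ satisfy
$$
\mathcal J(\beta_N,u_N)=V_N+o(N^{-\gamma}).\tag{16}
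$$
By Corollary 10, this is a minimizing sequence for $V_\infty$. By Lemma 5, every subsequence has a further subsequence to which Proposition 13 applies. Put $w=\kappa E_\gamma(\bar\alpha)$. Corollary 10, Proposition 13, Lemma 12 and Hölder's inequality with $\int\rho\le1$ give, along this subsequence,
$$
\begin{aligned}
\mathcal I_*^{1+\gamma}&\ge\limsup N^\gamma(V_N-V_\infty)\ge\liminf N^\gamma(V_N-V_\infty)\\
&\ge\frac12\int_S\kappa F(\nu_t)\,dt\ge\int_{\{w>0\}}w\rho^{-\gamma}\,dt\ge\mathcal I(\bar\alpha,\bar y)^{1+\gamma}\ge\mathcal I_*^{1+\gamma}.
\end{aligned}\tag{17}
$$
All these inequalities are therefore equalities. ∎

**Theorem 15.** Let $(\beta_N,u_N)\in\mathcal B_N\times\mathcal U$ satisfy (16), with states $y_N$; for example, let them solve $(\mathcal P_N)$. Every subsequence has a further subsequence along which $\beta_N\rightharpoonup\bar\alpha$ and $y_N\to\bar y$ uniformly. Along any such subsequence, the following hold.

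(i) The pair $(\bar\alpha,\bar y)$ is a relaxed solution that minimizes $\mathcal I$.

(ii) If $\mathcal I_*>0$, the switching times have the limit distribution
$$
\frac1N\sum_{\tau\text{ jump of }\beta_N}\delta_\tau\ \rightharpoonup\ \bar\rho\,dt,\qquad\bar\rho=\frac1{\mathcal I_*}\big(\kappa E_\gamma(\bar\alpha)\big)^{\frac1{1+\gamma}}.
$$

(iii) If $\mathcal I_*>0$, the signal becomes locally periodic, with period $2/(N\bar\rho)$ and duty cycle $\bar\alpha$. Precisely, the length $l_N(t)$ of the phase containing $t$ satisfies
$$
Nl_N-\frac2{\bar\rho}\big(\bar\alpha\beta_N+(1-\bar\alpha)(1-\beta_N)\big)\to0\quad\text{in measure on }\{\bar\rho>0\}.
$$

*Proof.* It suffices to consider subsequences for which $\mu$ and $(\nu_t)$ exist. Equality in the last inequality of (17) gives (i).

Let $\mathcal I_*>0$. Equality in Hölder's inequality forces $\int_{\{w>0\}}\rho=1$ and $\rho=\bar\rho$. Since $\mu$ has mass at most one, $\mu=\bar\rho\,dt$. This is (ii).

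Equality in Lemma 12 gives $\nu_t=\nu_{\bar\alpha(t),\bar\rho(t)}$ a.e. on $\{\bar\rho>0\}$. This measure is carried by the set where $1/r=2(\bar\alpha\beta+(1-\bar\alpha)(1-\beta))/\bar\rho$, which proves (iii). ∎

The proof also gives a construction. Take a relaxed solution that minimizes $\mathcal I$, choose a positive step approximation of $\bar\rho$ as in the proof of Corollary 10, and optimize $u$ for the signal $\Pi_N\bar\alpha$. This comes arbitrarily close to the optimal constant, without any optimization over switching times.

**Corollary 16.** Assume $\mathcal I_*>0$. Let the number of switchings be free, and add a price $\varepsilon>0$ for each of them to the cost. As $\varepsilon\to0$, the optimal value $V^\varepsilon$ and the number $N_\varepsilon$ of switchings of any solution satisfy
$$
V^\varepsilon-V_\infty\sim(1+\gamma)\,\mathcal I_*\Big(\frac\varepsilon\gamma\Big)^{\frac\gamma{1+\gamma}},\qquad N_\varepsilon\sim\mathcal I_*\Big(\frac\gamma\varepsilon\Big)^{\frac1{1+\gamma}}.
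$$
Theorem 15 applies to these solutions, with $N=N_\varepsilon$.

*Proof.* We have $V^\varepsilon=\min_N(V_N+\varepsilon N)$, and every solution solves $(\mathcal P_{N_\varepsilon})$. The sequence $V_N$ is nonincreasing, so Theorem 14 gives $V_N>V_\infty$ for every $N$. Hence $N_\varepsilon\to\infty$. With $x=\varepsilon^{1/(1+\gamma)}N$,
$$
V_N+\varepsilon N-V_\infty=\varepsilon^{\frac\gamma{1+\gamma}}\big((\mathcal I_*^{1+\gamma}+o(1))x^{-\gamma}+x\big).
$$
The function $\mathcal I_*^{1+\gamma}x^{-\gamma}+x$ tends to infinity at $0$ and at $\infty$. Its unique minimizer is $x=\gamma^{1/(1+\gamma)}\mathcal I_*$. ∎

## 7 Examples: the heat equation

We show that each of the four exponents occurs with a positive constant. In this section $c=0$, $y_0=0$, there is no distributed control, and all data that are not mentioned vanish.

Let $\alpha_d:[0,T]\to[0,1]$ be smooth, zero near $t=0$, and not identically zero. In each row below, $y_d$ is the state generated by $\alpha_d$. Then $V_\infty=0$, the only relaxed optimal control is $\alpha_d$, and $\mathcal I_*>0$.

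| Switched term | Cost | $\gamma$ | $\kappa(t)$ |
|---|---|---|---|
| $\dot y-\Delta y=\beta f(x)$, with $f\neq0$ | $\frac12\int_Q(y-y_d)^2$ | $2$ | $\int_\Omega f^2$ |
| $\partial_{\mathbf n}y=\beta$ | $\frac12\int_Q(y-y_d)^2$ | $3/2$ | $\lvert\Gamma\rvert/\sqrt2$ |
| $\partial_{\mathbf n}y=\beta$ | $\frac12\int_\Sigma(T-t)(y-y_d)^2$ | $1$ | $(T-t)\lvert\Gamma\rvert$ |

Finally, take $\partial_{\mathbf n}y=\beta-\frac12$ and the cost $\int_\Sigma(\beta-\frac12)y$. The relaxed cost equals $\frac12\int_\Omega y(T)^2+\int_Q|\nabla y|^2$, and it vanishes only for $\bar\alpha=\frac12$. Here $G=y+p$ and $\kappa=\sqrt2|\Gamma|$. Hence
$$
V_N-V_\infty\sim\sqrt2\,|\Gamma|\,E_{1/2}(\tfrac12)\,T^{3/2}N^{-1/2}.
$$
For this linear-quadratic problem, no rounding method with $N$ switchings has an error $o(N^{-1/2})$.

## 8 Conclusion

For two-mode hybrid control of semilinear parabolic equations, the relaxed problem determines the coefficient of $N^{-\gamma}$ in $V_N-V_\infty$. When this coefficient is positive, it also determines the distribution of the optimal switching times, their local pattern, and their optimal number under a small switching price.

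If $\mathcal I_*=0$, for instance if some relaxed solution is bang-bang, we obtain only $V_N-V_\infty=o(N^{-\gamma})$. We have not treated state constraints, or three or more modes. With more modes, the order in which they are visited becomes part of the local problem of Section 5.1, and Lemma 12 no longer applies.

## Appendix A. Nemytskii operators in fractional Sobolev spaces

**Lemma 17.** Let $X\in\{\Omega,\Gamma\}$ and $0<s<1$. Let $w_n$ be continuous, possibly vector-valued, and bounded in $\mathcal H^s(X)$. Assume that $w_n\to\bar w$ uniformly on $[0,T]\times\bar X$.

(i) If $\Phi(t,x,w)$ is smooth, then
$$\Phi(\cdot,w_n)-\Phi(\cdot,\bar w)-\partial_w\Phi(\cdot,\bar w)(w_n-\bar w)\to0\quad\text{in }\mathcal H^s(X).$$

(ii) If $K\in\mathcal H^s(X)\cap L^\infty$, then
$$\limsup_n\|K(w_n-\bar w)\|_{\mathcal H^s}\le C\|K\|_\infty\limsup_n\|w_n-\bar w\|_{\mathcal H^s}.$$

*Proof.* The squared seminorm of $\mathcal H^s(X)$ is $\iint\|w(t)-w(t')\|^2_{L^2(X)}|t-t'|^{-1-2s}\,dt\,dt'$. Hence smooth compositions preserve bounded subsets of $\mathcal H^s\cap L^\infty$, and
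$$
\|vw\|_{\mathcal H^s}\le C\big(\|v\|_\infty\|w\|_{\mathcal H^s}+\|w\|_\infty\|v\|_{\mathcal H^s}\big).
$$
This gives (ii). The remainder in (i) is the product of $w_n-\bar w$ and
$$
\int_0^1\big(\partial_w\Phi(\cdot,\bar w+\theta(w_n-\bar w))-\partial_w\Phi(\cdot,\bar w)\big)\,d\theta .
$$
Both factors are bounded in $\mathcal H^s$ and tend to zero uniformly, so the same inequality gives (i). ∎
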